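\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\numberwithin{equation}{section}

\newcommand{\jump}[1]{[\![#1]\!]}
\newcommand{\ave}[1]{\{\!\!\{#1\}\!\!\}}
\newcommand{\triple}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\cV}{\mathcal V}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\mathcal H}

\title{Non-symmetric FEM-BEM and DG-BEM couplings are stable for every contrast behind a buffer of mesh-size width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On non-smooth interfaces, the stability theory of the non-symmetric (Johnson-N\'ed\'elec) coupling requires the interior diffusion coefficient to exceed a threshold, which is $1/4$ in its basic form. We prove that a lower bound is needed only in a strip along the coupling boundary, of width proportional to the boundary mesh size. Behind the strip the coefficient can be arbitrarily small, and the material law can be any monotone one. On convex polygons and polyhedra the width is explicit: for a box, a strip of exterior medium one third of a boundary element wide is enough. On a general Lipschitz domain a fixed multiple of the local mesh size suffices, with no assumption on the shape or grading of the elements. For shape-regular elements of degree $p$ the width is of order $h/p$. The last two results extend to elasticity on polyhedra. We deduce quasi-optimal convergence, with constants independent of the contrast, for conforming and for interior penalty discontinuous Galerkin discretizations of the diffusion problem.
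\end{abstract}

\section{Introduction}

Heuer and Sayas \cite{HS} proved convergence of a non-symmetric coupling of Interior Penalty Discontinuous Galerkin (IPDG) and Boundary Element Methods (BEM) proposed in \cite{ORST}. Their model has the Laplacian on both sides of the interface. The reason for using a volume method, however, is usually that the interior operator is far from the Laplacian: it may describe a poor conductor, a cavity, or a material that yields. Such problems lie outside the existing theory of non-symmetric coupling, even for conforming Finite Element Methods (FEM). We show that {\em the unmodified non-symmetric coupling is stable for all of them, as soon as the coupling boundary stays away from the inhomogeneity by a distance of the order of the mesh size.}

We first recall what is known. Johnson and N\'ed\'elec \cite{JN} analyzed the one-equation coupling on smooth interfaces, where the double layer operator is compact. The symmetric coupling of Costabel \cite{Cos} works on Lipschitz interfaces for every contrast, at the price of a second integral equation and of the hypersingular operator. The one-equation method can also be made stable by taking the boundary mesh sufficiently finer than the trace of the volume mesh \cite{Wen}. Sayas \cite{Say} proved stability on Lipschitz interfaces with no relation between the meshes. For an interior diffusion matrix $A$, Steinbach \cite{Ste11} obtained ellipticity under the condition
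\begin{equation}\label{eq:1.1}
\inf_{x\in\Omega}\lambda_{\min}(A(x))>\tfrac14 ,
\end{equation}
where $\Omega$ is the finite element domain; see also \cite{GHS}.

Of and Steinbach \cite{OS13} asked whether the method is always stable. They lowered $1/4$ to $c_K/4$, where $c_K\in[1/2,1)$ is the contraction constant of the double layer operator, and showed that this is sharp for ellipticity. Ferrari \cite{Fer} optimized the threshold over the relative weights of the two equations, and \cite{OS14} gives ellipticity conditions for domains with inclusions. Restrictions of the type \eqref{eq:1.1} reappear for nonlinear problems \cite{AFF13}, elasticity \cite{FFKP} and finite volumes \cite{EOS}. All of them bound the coefficient from below in the whole computational domain. If \eqref{eq:1.1} fails only at a fixed distance from the interface, a standard compactness argument gives stability of linear problems on sufficiently fine meshes. It does not say how fine the meshes have to be, in terms of either the distance or the contrast.

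Let us explain our approach. With $\cV$ and $\cK$ the single and double layer operators on $\Gamma=\partial\Omega$, the scheme looks for $(u_h,\lambda_h)\in V_h\times\Lambda_h$ such that
\begin{equation}\label{eq:1.2}
\left[\begin{array}{ll}
a(u_h;v_h)-\langle\lambda_h,\gamma v_h\rangle_\Gamma=F(v_h)&\forall v_h\in V_h,\\[2pt]
\langle\mu_h,(\tfrac12-\cK)\gamma u_h+\cV\lambda_h\rangle_\Gamma=\langle\mu_h,g\rangle_\Gamma&\forall\mu_h\in\Lambda_h .
\end{array}\right.
\end{equation}
If $a$ only controls the gradient in a strip $L$ along $\Gamma$, the associated quadratic form is
\[
\|\nabla u\|_L^2-\langle\lambda,(\tfrac12+\cK)\gamma u\rangle_\Gamma+\langle\lambda,\cV\lambda\rangle_\Gamma .
\]
For a fixed smooth $u$ the first term tends to zero with the width of $L$, so the form is indefinite for thin strips. We therefore eliminate $\lambda_h$. As in \cite{Say}, only one term of the resulting energy has no sign. It is $(\nabla U,\nabla u_h)_\Omega$, where $U$ is the harmonic extension of the residual of the integral equation. Applying the Cauchy-Schwarz inequality to it leads to \eqref{eq:1.1}.

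Our point is that the trace of $U$ has zero mean on every boundary element, which makes $U$ a boundary layer. On a convex domain we confine the whole flux $\nabla U$ to the strip by cutting off its stream function, and we compute the cost of doing so. On a Lipschitz domain we prove an algebraic decay estimate for $\nabla U$ in terms of the local mesh size. Neither argument involves the space $V_h$ or the operator behind the strip.

The results do not cover a coefficient that is small up to $\Gamma$ itself. They say how little $\Gamma$ has to be moved in that case. Around a uniform grid of cubes on a box, one more layer of cubes is enough.

Section \ref{sec:2} presents the methods and states the results. Section \ref{sec:3} proves the coercivity estimates (Theorems \ref{th:convex} and \ref{th:lip}) and extends the second of them to elasticity. Section \ref{sec:4} proves the convergence results (Theorems \ref{th:conf} and \ref{th:dg}).

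\paragraph{Prerequisites.} We write $\|\cdot\|_B$ and $(\cdot,\cdot)_B$ for the norm and inner product of $L^2(B)$, and $\langle\cdot,\cdot\rangle_\Gamma$ for the duality product that extends the $L^2(\Gamma)$ inner product. For $S\subset\Gamma$ we use the Sobolev-Slobodetskij norm
\[
\|\varphi\|_{1/2,S}^2:=\|\varphi\|_S^2+|\varphi|_{1/2,S}^2,\qquad
|\varphi|_{1/2,S}^2:=\int_S\int_S\frac{|\varphi(x)-\varphi(y)|^2}{|x-y|^d}\,dx\,dy .
\]
The standard facts on traces and boundary integral operators can be found in \cite{McL,Ste08}.

\section{Non-symmetric coupling with a buffer}\label{sec:2}

\subsection{Model problem and two-field formulation}

Let $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, be a bounded connected Lipschitz domain with boundary $\Gamma$, outward normal $\nu$, trace operator $\gamma$ and connected exterior $\Omega_+$. If $d=2$ we scale so that $\operatorname{diam}\Omega<1$. The basic example is the transmission problem
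\begin{equation}\label{eq:2.1}
\left[\begin{array}{ll}
-\dive(A\nabla u)=f&\mbox{in }\Omega,\\
\gamma u=\gamma u_++g_0,\quad A\nabla u\cdot\nu=\partial_\nu u_++g_1&\mbox{on }\Gamma,\\
\Delta u_+=0&\mbox{in }\Omega_+,\\
u_+=\mathcal O(1/|x|)&\mbox{as }|x|\to\infty,
\end{array}\right.
\end{equation}
with $f\in L^2(\Omega)$, $g_0\in H^{1/2}(\Gamma)$, $g_1\in L^2(\Gamma)$, and $\int_\Omega f+\int_\Gamma g_1=0$ if $d=2$. Put
\[
\lambda:=\partial_\nu u_+,\qquad F(v):=(f,v)_\Omega+\langle g_1,\gamma v\rangle_\Gamma,\qquad g:=(\tfrac12-\cK)g_0 .
\]
With $X=H^1(\Omega)$ and $a(u;v)=(A\nabla u,\nabla v)_\Omega$, the pair $(u,\lambda)\in X\times H^{-1/2}(\Gamma)$ solves
\begin{equation}\label{eq:2.2}
a(u;v)-\langle\lambda,\gamma v\rangle_\Gamma=F(v)\quad\forall v\in X,\qquad (\tfrac12-\cK)\gamma u+\cV\lambda=g .
\end{equation}

We study \eqref{eq:2.2} for more general $X$ and $a$. For $x\in\Omega$ let $\varrho(x):=\dist(x,\Gamma)$. A {\em buffer} is an open set $L\subset\Omega$ that contains $\{\varrho<t\}$ for some $t>0$. We assume that $X$ is a real vector space of functions whose restrictions to $L$ belong to $H^1(L)$, that $F$ is linear on $X$, that $g\in H^{1/2}(\Gamma)$, and that
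\begin{equation}\label{eq:2.3}
a(u;v)=a_0(\nabla u,\nabla v)_L+b(u;v),\qquad b(u;u-v)-b(v;u-v)\ge0\quad\forall u,v\in X.
\end{equation}
Here $a_0>0$ is a constant and $b$ is linear in its second argument. If the exterior medium fills $L$, then $a_0=1$.

Hypothesis \eqref{eq:2.3} holds for \eqref{eq:2.1} whenever $A\ge0$ in $\Omega$ and $A\ge a_0I$ in $L$. It also allows $\Omega\setminus L$ to contain cavities with Dirichlet or Neumann conditions, skew-symmetric convection terms of any size, and degenerate laws such as $|\nabla u|^{q-2}\nabla u$ with $1<q<\infty$.

The operator $\cV:H^{-1/2}(\Gamma)\to H^{1/2}(\Gamma)$ is symmetric and coercive. The interior and exterior Dirichlet-to-Neumann operators
\begin{equation}\label{eq:2.4}
\cN_-:=\cV^{-1}(\tfrac12+\cK),\qquad\cN_+:=\cV^{-1}(\tfrac12-\cK),\qquad\cN_-+\cN_+=\cV^{-1},
\end{equation}
are bounded and symmetric, and $\cN_+$ is coercive in $H^{1/2}(\Gamma)$. If $\cH\varphi$ is the harmonic extension of $\varphi$ to $\Omega$, then
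\begin{equation}\label{eq:2.5}
\langle\cN_-\varphi,\gamma w\rangle_\Gamma=(\nabla\cH\varphi,\nabla w)_\Omega\qquad\forall w\in H^1(\Omega).
\end{equation}
We write $\|\varphi\|_\pm^2:=\langle\cN_\pm\varphi,\varphi\rangle_\Gamma$.

\subsection{Discretization with FEM or IPDG and BEM}\label{sec:2.2}

Let $\Gamma_h$ be a finite partition of $\Gamma$ into cells $e$ of positive measure and diameter $h_e$. Throughout, $\Lambda_h\subset L^2(\Gamma)$ is a finite dimensional space that {\em contains the piecewise constant functions on $\Gamma_h$}. We will need the space
\[
W_h:=\{v\in H^1(\Omega)\,:\,\langle\mu_h,\gamma v\rangle_\Gamma=0\quad\forall\mu_h\in\Lambda_h\}.
\]
The conforming method is \eqref{eq:1.2}, with any finite dimensional $V_h\subset X$.

The discrete exterior operator $\varphi\mapsto\cN_h\varphi\in\Lambda_h$ is defined by
\begin{equation}\label{eq:2.6}
\langle\mu_h,\cV\cN_h\varphi\rangle_\Gamma=\langle\mu_h,(\tfrac12-\cK)\varphi\rangle_\Gamma\qquad\forall\mu_h\in\Lambda_h .
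\end{equation}
On $H^{1/2}(\Gamma)$ we have $\cN_h=P_h\cN_+$, where $P_h$ is the orthogonal projection onto $\Lambda_h$ for the inner product $\langle\cdot,\cV\cdot\rangle_\Gamma$. Hence $\cN_h:H^{1/2}(\Gamma)\to H^{-1/2}(\Gamma)$ is bounded independently of $\Lambda_h$. The second equation of \eqref{eq:1.2} is equivalent to
\begin{equation}\label{eq:2.7}
\lambda_h=P_h\cV^{-1}g-\cN_h\gamma u_h .
\end{equation}

For the IPDG method we consider \eqref{eq:2.1} on a polygon or polyhedron. Let $\mathcal T_h$ be a conforming shape-regular simplicial mesh with interior faces $\mathcal E_h^\circ$, and let $\Gamma_h$ be the induced boundary mesh. The matrix $A$ is symmetric, positive definite and constant on each element. The spaces $V_h$ and $\Lambda_h$ consist of the discontinuous piecewise polynomials of degrees $k\ge1$ and $k'\in\{k-1,k\}$, respectively.

On $e\in\mathcal E_h^\circ$, let the normal $n$ point from $K_-$ to $K_+$. Let $\jump v:=v|_{K_-}-v|_{K_+}$, and let $\ave{\cdot}$ be the arithmetic mean of the two traces. We choose weights $a_e$ such that
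\begin{equation}\label{eq:2.8}
a_e\ge\max_\pm\, n\cdot A|_{K_\pm}n,\qquad a_e\ge1\ \mbox{ if $e$ touches an element that meets $L$}.
\end{equation}
For $\xi\in\{-1,0,1\}$ and a penalty parameter $\sigma>0$, let
\begin{align*}
a_{\rm DG}(u,v):={}&(A\nabla_hu,\nabla_hv)_\Omega+\sigma\sum_{e\in\mathcal E_h^\circ}\frac{a_e}{h_e}(\jump u,\jump v)_e\\
&-\sum_{e\in\mathcal E_h^\circ}\Big((\ave{A\nabla u\cdot n},\jump v)_e+\xi(\ave{A\nabla v\cdot n},\jump u)_e\Big).
\end{align*}
The IPDG-BEM scheme is \eqref{eq:1.2} with $a_{\rm DG}$ in place of $a$ and with elementwise traces. For $A=I$ and $k'=k$ it is the scheme of \cite{ORST,HS}. Since $\cK$ is bounded in $L^2(\Gamma)$, formulas \eqref{eq:2.6} and \eqref{eq:2.7} apply to it too.

\subsection{Main results}

Everything rests on the {\em buffer inequality}
\begin{equation}\label{eq:B}
\vartheta\|\nabla u\|_L^2+\langle\cN_h\gamma u,\gamma u\rangle_\Gamma\ \ge\ c\,\|\gamma u\|_{1/2,\Gamma}^2\qquad\forall u\in H^1(L).
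\end{equation}
When it holds with $c>0$ and $\vartheta<a_0$, the buffer and the discrete exterior are coercive by themselves, and no energy has to be borrowed from $\Omega\setminus L$.

For convex domains the relevant length is the smallest number $\beta$ such that
\begin{equation}\label{eq:beta}
|\langle Y\cdot\nu,\gamma v\rangle_\Gamma|\le\beta\,\|\nabla v\|_\Omega\|\nabla Y\|_\Omega\qquad\forall v\in W_h,\quad Y\in H^1(\Omega)^d .
\end{equation}

\begin{theorem}[Coercivity, convex domains]\label{th:convex}
Let $\Omega$ be a convex polygon or polyhedron, and let each cell be a convex subset of a face. If $L\supset\{\varrho<\delta\}$ and
\[
\vartheta>\vartheta_0:=\frac14\Big(1+\frac{\beta^2}{\delta^2}\Big),
\]
then \eqref{eq:B} holds with $c=c_\Gamma(1-\vartheta_0/\vartheta)$, where $c_\Gamma>0$ depends only on $\Omega$. In particular, $\vartheta<1$ is possible whenever $\delta>\beta/\sqrt3$. Moreover:
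\begin{itemize}
\item[(a)] If $h_e\le h$ for all cells and $\Omega$ is a rectangular box with sides at least $2h$, then $\beta\le\sqrt d\,h\coth(\pi)/\pi$.
\item[(b)] If each cell $e$ is the base of a pyramid $K_e\subset\overline\Omega$ (a triangle if $d=2$) of diameter $D_e$ and height $H_e$, and almost every point lies in at most $M$ of these pyramids, then $\beta\le M\max_eD_e^2/H_e$.
\end{itemize}
\end{theorem}

In (b) one can use the boundary simplices of a volume mesh. The required width is then a multiple of their largest diameter, with a factor that depends on their shape and not on $\Omega$. Enlarging $\Lambda_h$ cannot increase $\beta$. A condition checked on an initial mesh therefore remains valid after any local refinement or increase of the degree.

For general domains we give each cell a length $\ell_e$ in one of two ways:
\begin{itemize}
\item[(H)] The cells are arbitrary and $\ell_e:=h_e$.
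\item[(HP)] The cells are shape-regular flat simplices, $\Lambda_h$ contains the discontinuous piecewise polynomials of degrees $p_e\ge0$, and $\ell_e:=h_e/(p_e+1)$.
\end{itemize}
Neighboring cells need not have comparable sizes or degrees. For $m>0$ we set
\[
L_m:=\{x\in\Omega\,:\,\dist(x,e)<m\,\ell_e\ \mbox{ for some }e\in\Gamma_h\}.
\]

\begin{theorem}[Coercivity, Lipschitz domains]\label{th:lip}
For every $\vartheta>1/4$ there exist $m$ and $c>0$ such that \eqref{eq:B} holds whenever $L\supset L_m$. The numbers $m$ and $c$ depend only on $\Omega$, on $\vartheta$ and, in case {\rm(HP)}, on the shape regularity of the cells.
\end{theorem}

The counterpart for elasticity is Theorem \ref{th:lame} below.

For lowest order elements, a width of order $h$ is necessary for \eqref{eq:B}. Take piecewise constants on a quasi-uniform mesh of a polygon with an even number $N\simeq1/h$ of segments. Let $\varphi$ be piecewise linear with alternating nodal values $\pm1$. Its cell means vanish, so $\langle\cN_h\varphi,\varphi\rangle_\Gamma=0$, while $\|\varphi\|_{1/2,\Gamma}^2\ge\sum_e|\varphi|_{1/2,e}^2=4N$. It has an extension $u$ with $|\nabla u|\le C/h$. For $L=\{\varrho<\delta\}$, inequality \eqref{eq:B} gives $4cN\le C\vartheta\delta/h^2$, and so $\delta\ge C^{-1}(c/\vartheta)h$.

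We turn to the consequences for the schemes. Let $\|v\|_*^2:=\|\nabla v\|_L^2+\|\gamma v\|_{1/2,\Gamma}^2$.

\begin{theorem}[Convergence, conforming methods]\label{th:conf}
Assume \eqref{eq:2.3}, and assume \eqref{eq:B} with $c>0$ and $\vartheta<a_0$. Let $\alpha:=\min\{1,c,a_0-\vartheta\}$.
\begin{itemize}
\item[(a)] Suppose that $b$ is continuous on $V_h\times V_h$ and that $(\|v\|_*^2+b(v;v))/|v|\to\infty$ as $|v|\to\infty$, for some norm $|\cdot|$ on $V_h$. Then \eqref{eq:1.2} has a solution. It is unique if the inequality in \eqref{eq:2.3} is strict for all $u\ne v$ in $V_h$ with $\|u-v\|_*=0$.
\item[(b)] Any solutions of \eqref{eq:2.2} and \eqref{eq:1.2} satisfy, for all $(v_h,\mu_h)\in V_h\times\Lambda_h$,
\begin{align*}
&b(u;u-u_h)-b(u_h;u-u_h)+\tfrac\alpha2\|u-u_h\|_*^2\\
&\qquad\le b(u;u-v_h)-b(u_h;u-v_h)+C\big(\|u-v_h\|_*^2+\|\lambda-\mu_h\|_{-1/2,\Gamma}^2\big)
\end{align*}
and $\|\lambda-\lambda_h\|_{-1/2,\Gamma}\le C(\|\lambda-\mu_h\|_{-1/2,\Gamma}+\|u-u_h\|_*)$. The constant $C$ depends only on $\Omega$, $a_0$ and $\alpha$.
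\end{itemize}
\end{theorem}

The terms with $b$ are the ones that would appear with an exact transparent boundary condition. For linear diffusion they are handled as follows.

\begin{corollary}[Every contrast]\label{cor:cea}
Let $A$ be bounded, symmetric and almost everywhere positive definite, with $A\ge a_0I$ in $L$. Assume \eqref{eq:B} with $c>0$ and $\vartheta<a_0$. Then \eqref{eq:1.2} is uniquely solvable for every $V_h\subset H^1(\Omega)$. With $\|v\|_A^2:=\|A^{1/2}\nabla v\|_\Omega^2+\|\gamma v\|_{1/2,\Gamma}^2$,
\[
\|u-u_h\|_A+\|\lambda-\lambda_h\|_{-1/2,\Gamma}\le C\Big(\inf_{v_h\in V_h}\|u-v_h\|_A+\inf_{\mu_h\in\Lambda_h}\|\lambda-\mu_h\|_{-1/2,\Gamma}\Big),
\]
where $C$ depends only on $\Omega$, $a_0$ and $\alpha$.

For the box of Theorem \ref{th:convex}(a), it is enough that $A\ge I$ within distance $h/3$ of $\Gamma$, and then $C$ depends only on $\Omega$.
\end{corollary}

\begin{proof}
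The form $b(u;v)=(A\nabla u,\nabla v)_\Omega-a_0(\nabla u,\nabla v)_L$ is symmetric and non-negative. Also, $b(v;v)+\|v\|_*^2$ is equivalent to $\|v\|_A^2$, with constants that depend only on $a_0$. Hence Theorem \ref{th:conf}(a) applies. In part (b) we use $b(z;\eta)\le\frac12b(z;z)+\frac12b(\eta;\eta)$ with $z=u-u_h$ and $\eta=u-v_h$.

For the box, $\coth(\pi)/\pi<0.32$. With $\delta=h/3$ this gives $\vartheta_0\le\frac14(1+27\cdot0.32^2)<0.942$, so we can take $\vartheta=0.97$ and $a_0=1$.
\end{proof}

For the IPDG method we use the seminorms
\[
|v|_h^2:=\sum_{e\in\mathcal E_h^\circ}\frac{a_e}{h_e}\|\jump v\|_e^2,\qquad
|v|_{\partial}^2:=\sum_{K\in\mathcal T_h}h_K\|A^{1/2}\nabla v\|_{\partial K}^2 .
\]
Inside norms on $\Gamma$, $h$ denotes the function equal to $h_e$ on $e$.

\begin{theorem}[Convergence, IPDG]\label{th:dg}
In the IPDG setting of Section \ref{sec:2.2}, let $A\ge a_0I$ in $L$, and assume \eqref{eq:B} with $c>0$ and $0<\vartheta<a_0$. There is $\sigma_0$ such that the IPDG-BEM scheme is uniquely solvable for $\sigma\ge\sigma_0$. If $u$ is elementwise in $H^2$, then for all $v_h\in V_h\cap H^1(\Omega)$ and $\mu_h\in\Lambda_h$,
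\begin{align*}
&\|A^{1/2}\nabla_h(u-u_h)\|_\Omega+|u_h|_h+\|u-u_h\|_\Gamma+\|\lambda-\lambda_h\|_{-1/2,\Gamma}\\
&\qquad\le C\Big(\|u-v_h\|_A+|u-v_h|_\partial+\|\lambda-\mu_h\|_{-1/2,\Gamma}+\|h^{1/2}(\lambda-\mu_h)\|_\Gamma\Big).
\end{align*}
The constants $\sigma_0$ and $C$ depend only on $\Omega$, $k$, the shape regularity, $a_0$, $\vartheta$ and $c$.
\end{theorem}

For piecewise smooth solutions, interpolation shows that the right-hand side is $\mathcal O(h^k)$.

\section{Discrete coercivity}\label{sec:3}

\subsection{An energy identity}

The following identity is an algebraic form of the argument of Sayas \cite{Say}.

\begin{lemma}\label{lem:id}
For $\varphi\in H^{1/2}(\Gamma)$ let
\[
r:=(\tfrac12-\cK)\varphi-\cV\cN_h\varphi,\qquad U:=\cH r,\qquad Q^2:=\|\varphi-r\|_+^2+\|\nabla U\|_\Omega^2 .
\]
Then $U\in W_h$, and for every $w\in H^1(\Omega)$ with $\gamma w=\varphi$,
\begin{equation}\label{eq:3.1}
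\langle\cN_h\varphi,\varphi\rangle_\Gamma=Q^2-(\nabla U,\nabla w)_\Omega .
\end{equation}
Moreover, with $c_\Gamma>0$ depending only on $\Omega$,
\begin{equation}\label{eq:3.2}
c_\Gamma\|\varphi\|_{1/2,\Gamma}^2\le Q^2 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:2.6}, $r$ is orthogonal to $\Lambda_h$, so $U\in W_h$. By \eqref{eq:2.4}, $(\cN_-+\cN_+)r=\cN_+\varphi-\cN_h\varphi$, that is, $\cN_h\varphi=\cN_+(\varphi-r)-\cN_-r$. Since $\cN_h\varphi\in\Lambda_h$,
\[
\langle\cN_h\varphi,\varphi\rangle_\Gamma=\langle\cN_h\varphi,\varphi-r\rangle_\Gamma=\|\varphi-r\|_+^2+\|r\|_-^2-\langle\cN_-r,\varphi\rangle_\Gamma .
\]
This is \eqref{eq:3.1}, by \eqref{eq:2.5}. As $\int_\Gamma r=0$, the trace and Poincar\'e inequalities give $\|r\|_{1/2,\Gamma}\le C\|\nabla U\|_\Omega$. Together with the coercivity of $\cN_+$, this proves \eqref{eq:3.2}.
\end{proof}

\subsection{Confining the flux in a convex domain}

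In this subsection $\Omega$ is a convex polygon or polyhedron. For $d=2$, the curl of a vector field and the product $\times$ are scalar valued. We use the Gaffney inequality for convex domains (\cite{Mit}; see also \cite[Theorem 2.17]{ABDG}): if $Y\in H_0(\curl,\Omega)$ and $\dive Y=0$, then
\begin{equation}\label{eq:gaff}
Y\in H^1(\Omega)^d\qquad\mbox{and}\qquad\|\nabla Y\|_\Omega\le\|\curl Y\|_\Omega .
\end{equation}

\begin{lemma}[A small stream function]\label{lem:psi}
Let $U\in W_h$ be harmonic. There is a square integrable $\Psi$ (a scalar if $d=2$, a vector if $d=3$) such that
\[
(\nabla U,Y)_\Omega=(\Psi,\curl Y)_\Omega\quad\forall Y\in H_0(\curl,\Omega),\qquad\|\Psi\|_\Omega\le\beta\|\nabla U\|_\Omega .
\]
\end{lemma}

\begin{proof}
Split $Y\in H_0(\curl,\Omega)$ as $Y=Y_0+\nabla q$, with $q\in H^1_0(\Omega)$ and $\dive Y_0=0$. Then $Y_0\in H_0(\curl,\Omega)$ and $\curl Y_0=\curl Y$. Since $U$ is harmonic, $(\nabla U,\nabla q)_\Omega=0$. Green's formula, \eqref{eq:beta} and \eqref{eq:gaff} give
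\[
|(\nabla U,Y)_\Omega|=|\langle Y_0\cdot\nu,\gamma U\rangle_\Gamma|\le\beta\|\nabla U\|_\Omega\|\curl Y\|_\Omega .
\]
Thus $\curl Y\mapsto(\nabla U,Y)_\Omega$ is a well defined bounded functional on a subspace of $L^2$. We take $\Psi$ to be its Riesz representative in the closure of that subspace.
\end{proof}

Cutting off a stream function is the classical device of Leray and Hopf for producing solenoidal fields supported near a boundary. Here the energy of the resulting field can be computed exactly.

\begin{lemma}[Confinement]\label{lem:conf}
Let $U\in W_h$ be harmonic, let $L\supset\{\varrho<\delta\}$ and let $u\in H^1(L)$. For every $w\in H^1(\Omega)$ with $\gamma w=\gamma u$,
\[
|(\nabla U,\nabla w)_\Omega|\le\big(1+\beta^2/\delta^2\big)^{1/2}\|\nabla U\|_\Omega\|\nabla u\|_L .
\]
\end{lemma}

\begin{proof}
Let $\chi$ be a Lipschitz function equal to one near $\Gamma$. Define a vector field $Z_\chi$ by $Z_\chi\cdot\zeta=-\Psi\cdot(\nabla\chi\times\zeta)$ for all $\zeta\in\mathbb R^d$. Then $|Z_\chi|\le|\Psi|\,|\nabla\chi|$ and $Z_{\chi^2}=2\chi Z_\chi$.

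For $v\in H^1(\Omega)$, the field $(1-\chi)\nabla v$ has compact support in $\Omega$ and its curl is $-\nabla\chi\times\nabla v$. It therefore belongs to $H_0(\curl,\Omega)$, and Lemma \ref{lem:psi} gives
\begin{equation}\label{eq:3.4}
(\nabla U,\nabla v)_\Omega=(\chi\nabla U+Z_\chi,\nabla v)_\Omega\qquad\forall v\in H^1(\Omega).
\end{equation}
Use \eqref{eq:3.4} with $\chi^2$ in place of $\chi$ and with $v=U$. The result is
\[
\|\nabla U\|_\Omega^2=\|\chi\nabla U\|_\Omega^2+2(Z_\chi,\chi\nabla U)_\Omega .
\]
Consequently,
\begin{equation}\label{eq:3.5}
\|\chi\nabla U+Z_\chi\|_\Omega^2=\|\nabla U\|_\Omega^2+\|Z_\chi\|_\Omega^2\le\big(1+\beta^2\|\nabla\chi\|_{L^\infty}^2\big)\|\nabla U\|_\Omega^2 .
\end{equation}

For $0<t<\delta/2$ choose $\chi:=\min\{1,(\delta-t-\varrho)_+/(\delta-2t)\}$. Then $|\nabla\chi|\le1/(\delta-2t)$, and $\chi\nabla U+Z_\chi$ vanishes almost everywhere outside $\{\varrho<\delta-t\}$. Multiplying $u$ by a cutoff function, we get $v\in H^1(\Omega)$ that equals $u$ on that set. Since $U$ is harmonic and $\gamma v=\gamma w$, we have $(\nabla U,\nabla w)_\Omega=(\nabla U,\nabla v)_\Omega$. Now apply \eqref{eq:3.4} and \eqref{eq:3.5}, and let $t\to0$.
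\end{proof}

\subsection{Proof of Theorem \ref{th:convex}}

Let $u\in H^1(L)$ and $\varphi=\gamma u$. Lemmas \ref{lem:id} and \ref{lem:conf}, the bound $\|\nabla U\|_\Omega\le Q$ and Young's inequality give
\[
\langle\cN_h\varphi,\varphi\rangle_\Gamma\ge Q^2-2\vartheta_0^{1/2}Q\|\nabla u\|_L\ge(1-\vartheta_0/\vartheta)Q^2-\vartheta\|\nabla u\|_L^2 .
\]
By \eqref{eq:3.2}, this proves \eqref{eq:B}.

It remains to bound $\beta$. Let $\bar v_e$ denote the mean of $v$ on $e$. For $v\in W_h$ all these means vanish, so
\begin{equation}\label{eq:3.6}
|\langle Y\cdot\nu,\gamma v\rangle_\Gamma|\le\Big(\sum_e\|v-\bar v_e\|_e^2\Big)^{1/2}\Big(\sum_e\|(Y-\bar Y_e)\cdot\nu_e\|_e^2\Big)^{1/2},
\end{equation}
where $\nu_e$ is the constant normal on $e$. We use the Payne-Weinberger inequality \cite{PW,Beb}: on a convex set of diameter $D$, every $H^1$ function with zero mean satisfies $\|w\|\le(D/\pi)\|\nabla w\|$.

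(a) Consider the inward prism $R_e=e\times(0,h)$ and $v\in H^1(R_e)$. Let $w(t)$ be $v(\cdot,t)$ minus its mean over $e$, and let $\kappa:=\pi/h$. Then
\[
\|\nabla v\|_{R_e}^2\ge\int_0^h\big(\|w'(t)\|_e^2+\kappa^2\|w(t)\|_e^2\big)dt\ge\kappa\tanh(\kappa h)\|w(0)\|_e^2 ,
\]
because the integral is smallest for $w(t)=w(0)\cosh(\kappa(h-t))/\cosh(\kappa h)$. Hence $\|v-\bar v_e\|_e^2\le\beta_1\|\nabla v\|_{R_e}^2$, with $\beta_1:=h\coth(\pi)/\pi$.

The prisms over the two faces normal to the $i$-th axis do not overlap, and on those faces $Y\cdot\nu=\pm Y_i$. The two sums in \eqref{eq:3.6} are therefore at most $d\beta_1\|\nabla v\|_\Omega^2$ and $\beta_1\sum_i\|\nabla Y_i\|_\Omega^2$. This gives $\beta\le\sqrt d\,\beta_1$.

(b) Let $x_e$ be the apex of $K_e$, and let $w$ be $v$ minus its mean over $K_e$. The divergence theorem for the field $w^2(x-x_e)$ gives
\[
H_e\|w\|_e^2\le d\|w\|_{K_e}^2+2D_e\|w\|_{K_e}\|\nabla w\|_{K_e}\le\Big(\frac d{\pi^2}+\frac2\pi\Big)D_e^2\|\nabla v\|_{K_e}^2 .
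\]
The factor in parentheses is less than one, and $\|v-\bar v_e\|_e\le\|w\|_e$. We apply this bound to $v$ and to $Y\cdot\nu_e$ in \eqref{eq:3.6} and sum over the cells. \qed

\subsection{Three key lemmas for Lipschitz domains}

From now on $\Omega$ is a general Lipschitz domain. Constants depend only on $\Omega$ and, in case (HP), on the shape regularity. We measure the distance to $\Gamma$ in local mesh units:
\[
\tau(x):=\min_{e\in\Gamma_h}\frac{\dist(x,e)}{\ell_e},\qquad\mbox{so that}\qquad L_m=\{x\in\Omega\,:\,\tau(x)<m\}.
\]
The function $\tau$ is Lipschitz. At almost every $x$ its gradient is that of a term attaining the minimum. For that term, $1/\ell_e=\tau(x)/\dist(x,e)$. Therefore
\begin{equation}\label{eq:tau}
|\nabla\tau|\le\tau/\varrho\qquad\mbox{almost everywhere in }\Omega .
\end{equation}

The first lemma says that functions in $W_h$ satisfy Hardy's inequality beyond the first mesh layer, although their traces do not vanish.

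\begin{lemma}\label{lem:hardy}
There is $C_H$ such that $\|v/\varrho\|_{\Omega\setminus L_1}\le C_H\|\nabla v\|_\Omega$ for all $v\in W_h$.
\end{lemma}

\begin{proof}
We first check that
\begin{equation}\label{eq:3.8}
I(v):=\int_\Omega\int_\Gamma\frac{|v(x)-\gamma v(y)|^2}{|x-y|^{d+1}}\,dy\,dx\le C\|\nabla v\|_\Omega^2\qquad\forall v\in H^1(\Omega).
\end{equation}
Cover $\Gamma$ by finitely many bi-Lipschitz charts in which $\Omega$ becomes a cylinder $G\times(0,t_0)$. Pairs $(x,y)$ that do not lie in a common chart satisfy $|x-y|\ge1/C$, and contribute at most $C\|v\|_{H^1(\Omega)}^2$. In a chart, write $x=(x',t)$ and $y=(y',0)$, so that $|x-y|\simeq|x'-y'|+t$. Insert $v(x',0)$ in the numerator. Integrating the first of the resulting terms in $y'$ and the second in $t$, we get the bound
\[
C\int_G\int_0^{t_0}\frac{|v(x',t)-v(x',0)|^2}{t^2}\,dt\,dx'+C\int_G\int_G\frac{|v(x',0)-v(y',0)|^2}{|x'-y'|^d}\,dx'\,dy' .
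\]
The one-dimensional Hardy inequality and the trace theorem bound this by $C\|v\|_{H^1(\Omega)}^2$. Since $I$ is unchanged by adding a constant to $v$, \eqref{eq:3.8} follows from Poincar\'e's inequality.

Now let $v\in W_h$ and $x\in\Omega\setminus L_1$. Then $\ell_e\le\dist(x,e)$ for every cell. The set $S_x:=\Gamma\cap B(x,2\varrho(x))$ has measure at least $\varrho(x)^{d-1}/C$.

In case (H), let $S_x'$ be the union of the cells that meet $S_x$. These cells have diameter at most $2\varrho(x)$, so $S_x\subset S_x'\subset B(x,4\varrho(x))$. Since $\gamma v$ has zero mean on $S_x'$, Jensen's inequality gives
\[
\frac{|v(x)|^2}{\varrho(x)^2}\le\frac1{\varrho(x)^2|S_x'|}\int_{S_x'}|v(x)-\gamma v(y)|^2dy\le C\int_\Gamma\frac{|v(x)-\gamma v(y)|^2}{|x-y|^{d+1}}\,dy .
\]
We integrate in $x$ and use \eqref{eq:3.8}.

In case (HP), averaging over $S_x$ gives
\[
\frac{|v(x)|^2}{\varrho(x)^2}\le C\int_\Gamma\frac{|v(x)-\gamma v(y)|^2+|\gamma v(y)|^2}{|x-y|^{d+1}}\,dy .
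\]
For $y\in e$ we have $|x-y|\ge\ell_e$, and $\int_{|x-y|\ge\ell_e}|x-y|^{-d-1}dx=C/\ell_e$. Hence
\[
\|v/\varrho\|_{\Omega\setminus L_1}^2\le CI(v)+C\sum_e\ell_e^{-1}\|\gamma v\|_e^2 .
\]
The standard $hp$ approximation estimate on a shape-regular simplex (\cite{BS}, with interpolation and scaling) is
\[
\inf_{q\in\mathbb P_p(e)}\|\psi-q\|_e^2\le C\frac{h_e}{p+1}|\psi|_{1/2,e}^2 .
\]
As $\gamma v$ is orthogonal to $\mathbb P_{p_e}(e)$, the last sum is at most $C|\gamma v|_{1/2,\Gamma}^2\le C\|\nabla v\|_\Omega^2$.
\end{proof}

The decay estimate now follows by Agmon's method of weights \cite{Agm}.

\begin{lemma}\label{lem:decay}
Let $s:=1/(2C_H)$. Every harmonic $U\in W_h$ satisfies
\[
\|\nabla U\|_{\Omega\setminus L_n}\le\sqrt3\,n^{-s}\|\nabla U\|_\Omega\qquad\forall n\ge1 .
\]
\end{lemma}

\begin{proof}
The weight $\phi:=\max\{1,\tau\}^s$ is bounded, Lipschitz and equal to one in $L_1$. Hence $\phi U\in W_h$ and $(\phi^2-1)U\in H^1_0(\Omega)$. We integrate the identity
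\[
|\nabla(\phi U)|^2=\nabla U\cdot\nabla(\phi^2U)+|U\nabla\phi|^2
\]
and use that $U$ is harmonic. This gives
\[
\|\nabla(\phi U)\|_\Omega^2=\|\nabla U\|_\Omega^2+\|U\nabla\phi\|_\Omega^2 .
\]
By \eqref{eq:tau} and Lemma \ref{lem:hardy} applied to $\phi U$,
\[
\|U\nabla\phi\|_\Omega\le s\|\phi U/\varrho\|_{\Omega\setminus L_1}\le\tfrac12\|\nabla(\phi U)\|_\Omega .
\]
Thus $\|\nabla(\phi U)\|_\Omega^2\le\frac43\|\nabla U\|_\Omega^2$, and $\|\phi\nabla U\|_\Omega\le\frac32\|\nabla(\phi U)\|_\Omega\le\sqrt3\|\nabla U\|_\Omega$. Finally, $\phi\ge n^s$ outside $L_n$.
\end{proof}

The third lemma is a consequence of the pointwise Hardy inequality of \cite{Haj}. We include the proof because we will adapt it to elasticity.

\begin{lemma}\label{lem:local}
For all $n>0$ and $z\in H^1_0(\Omega)$, we have $\|z/\varrho\|_{L_n}\le C\|\nabla z\|_{L_{3n}}$.
\end{lemma}

\begin{proof}
By density we can take $z\in C_c^\infty(\Omega)$, extended by zero. Let $x\in L_n$. There is a cell with $\varrho(x)\le\dist(x,e)<n\ell_e$, and so $B(x,2\varrho(x))\cap\Omega\subset L_{3n}$. Since $\Omega$ is Lipschitz, $B(x,2\varrho(x))\setminus\overline\Omega$ contains a ball $B'$ of radius $\varrho(x)/C$. For $y\in B'$ we have $z(y)=0$, and hence
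\[
|z(x)|\le2\varrho(x)\int_0^1|\nabla z(x+t(y-x))|\,dt .
\]
Average over $y\in B'$ and enlarge the domain of integration to $B(x,2\varrho(x))$. For each $t$ we obtain a constant times the mean of $|\nabla z|$ over $B(x,2t\varrho(x))$. Therefore
\begin{equation}\label{eq:3.9}
|z(x)|\le C\varrho(x)\,\mathcal M(1_{L_{3n}}|\nabla z|)(x),
\end{equation}
where $\mathcal M$ is the Hardy-Littlewood maximal operator. This operator is bounded in $L^2(\mathbb R^d)$.
\end{proof}

\subsection{Proof of Theorem \ref{th:lip}}\label{sec:3.5}

Let $m=7n$, with $n\ge1$ to be chosen. Take $u\in H^1(L)$ and $\varphi=\gamma u$, and let $U$ and $Q$ be as in Lemma \ref{lem:id}. We construct an extension $w$ of $\varphi$ that agrees with $u$ in $L_n$ and whose energy is controlled without using $\Omega\setminus L$.

Multiplying $u$ by a Lipschitz function of $\tau$, we get $\tilde u\in H^1(\Omega)$ that equals $u$ in $L_{6n}$. Put
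\[
z:=\tilde u-\cH\varphi\in H^1_0(\Omega),\qquad\chi:=\min\{1,(2-\tau/n)_+\},\qquad w:=\cH\varphi+\chi z .
\]
Then $\gamma w=\varphi$, and $w=u$ in $L_n$. The function $\chi$ vanishes outside $L_{2n}$, and $|\nabla\chi|\le2/\varrho$ by \eqref{eq:tau}. Lemma \ref{lem:local} gives $\|\nabla(\chi z)\|_\Omega\le C\|\nabla z\|_{L_{6n}}$. By \eqref{eq:3.2}, $\|\nabla\cH\varphi\|_\Omega\le CQ$. Hence
\[
\|\nabla w\|_\Omega\le C\big(Q+\|\nabla u\|_L\big),
\]
with $C$ independent of $n$.

We split $(\nabla U,\nabla w)_\Omega$ into integrals over $L_n$ and $\Omega\setminus L_n$. Lemma \ref{lem:decay} and the bound $\|\nabla U\|_\Omega\le Q$ show that
\[
|(\nabla U,\nabla w)_\Omega|\le Q\|\nabla u\|_L+\epsilon\,Q\big(Q+\|\nabla u\|_L\big),\qquad\epsilon:=Cn^{-s}.
\]
By \eqref{eq:3.1} and Young's inequality,
\[
\vartheta\|\nabla u\|_L^2+\langle\cN_h\varphi,\varphi\rangle_\Gamma\ge\Big(1-\epsilon-\frac{(1+\epsilon)^2}{4\vartheta}\Big)Q^2 .
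\]
Since $\vartheta>1/4$, the factor in parentheses is positive for large $n$. We fix such an $n$ and conclude with \eqref{eq:3.2}. \qed

\subsection{Linear elasticity}

Let $\mathbb C$ be a constant isotropic elasticity tensor that is positive definite on symmetric matrices. Write $\mathcal Dv:=\mathbb C^{1/2}\varepsilon(v)$, where $\varepsilon(v)$ is the symmetric gradient. In this subsection all spaces are vector valued, and $\cV$ and $\cK$ are built from the Kelvin matrix and the traction operator.

\begin{theorem}\label{th:lame}
Let $\Omega\subset\mathbb R^3$ be a Lipschitz polyhedron, and let each cell lie in a face. Theorems \ref{th:lip} and \ref{th:conf} hold for the Lam\'e system, with $\mathcal D$ in place of $\nabla$ in \eqref{eq:2.3}, \eqref{eq:B} and $\|\cdot\|_*$. The constants depend also on $\mathbb C$.
\end{theorem}

\begin{proof}
The stated properties of $\cV$ and $\cN_\pm$, including \eqref{eq:2.5} with $\mathcal D$ in place of $\nabla$, hold for this system \cite{McL,Ste08}. Now $\cH$ is the extension that solves the homogeneous Lam\'e equations. Three further points have to be checked.

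First, every $v\in W_h$ has zero mean on each face. A rigid motion $v=v_0+Rx$ with this property vanishes, because $|\Omega|R=\int_\Gamma v\otimes\nu=0$ and then $v_0=0$. Korn's inequality on the fixed space of fields with zero face means gives $\|v\|_{H^1(\Omega)}\le C\|\mathcal Dv\|_\Omega$ for $v\in W_h$. Hence \eqref{eq:3.2} and Lemma \ref{lem:hardy} hold with $\mathcal D$.

Second, $\mathcal D(\phi v)=\phi\mathcal Dv+R_\phi v$, where $R_\phi v:=\mathbb C^{1/2}\operatorname{sym}(v\otimes\nabla\phi)$ satisfies $|R_\phi v|\le C_1|v||\nabla\phi|$. Moreover,
\[
|\mathcal D(\phi U)|^2=\mathcal DU:\mathcal D(\phi^2U)+|R_\phi U|^2 .
\]
The proof of Lemma \ref{lem:decay} therefore applies, with $s=1/(2C_1C_H)$.

Third, in the proof of Lemma \ref{lem:local} we use, for $y\in B'$,
\[
z(x)\cdot(y-x)=-\int_0^1(y-x)\cdot\varepsilon(z)(x+t(y-x))\,(y-x)\,dt .
\]
By symmetry of $B'$ about its center, the mean of $|z(x)\cdot(y-x)|$ over $y\in B'$ is at least $\varrho(x)|z(x)|/C$. Averaging thus gives \eqref{eq:3.9} with $|\mathcal Dz|$ in place of $|\nabla z|$.

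With these changes, Sections \ref{sec:3.5} and \ref{sec:4.1} apply as written.
\end{proof}

\section{Convergence analysis}\label{sec:4}

\subsection{Proof of Theorem \ref{th:conf}}\label{sec:4.1}

Let $B(w,v):=a_0(\nabla w,\nabla v)_L+\langle\cN_h\gamma w,\gamma v\rangle_\Gamma$. By \eqref{eq:B} and the boundedness of $\cN_h$,
\begin{equation}\label{eq:4.1}
B(v,v)\ge\alpha\|v\|_*^2,\qquad|B(w,v)|\le C\|w\|_*\|v\|_*\qquad\forall v,w\in X .
\end{equation}
The scheme is equivalent to \eqref{eq:2.7} together with
\[
B(u_h,v_h)+b(u_h;v_h)=F(v_h)+\langle P_h\cV^{-1}g,\gamma v_h\rangle_\Gamma\qquad\forall v_h\in V_h .
\]

(a) Monotonicity gives $b(v;v)\ge b(0;v)$, and so
\[
B(v,v)+b(v;v)\ge\alpha\big(\|v\|_*^2+b(v;v)\big)+(1-\alpha)b(0;v).
\]
The last term is linear in $v$. The left-hand side of the condensed equation thus defines a continuous coercive map from $V_h$ to its dual, which is onto by Brouwer's theorem. If $u_h$ and $u_h'$ are two solutions and $z=u_h-u_h'$, then $B(z,z)+[b(u_h;z)-b(u_h';z)]=0$. Both terms are non-negative, so both vanish. The strictness assumption then gives $z=0$.

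(b) Let $z:=u-u_h$ and $\eta:=u-v_h$. From \eqref{eq:2.2} we get $P_h\lambda=P_h\cV^{-1}g-\cN_h\gamma u$. Subtracting \eqref{eq:2.7},
\begin{equation}\label{eq:4.2}
\lambda-\lambda_h=(\lambda-P_h\lambda)-\cN_h\gamma z .
\end{equation}
As $\|\lambda-P_h\lambda\|_{-1/2,\Gamma}\le C\|\lambda-\mu_h\|_{-1/2,\Gamma}$, this gives the bound for $\lambda-\lambda_h$. Next, subtract the first equations of \eqref{eq:2.2} and \eqref{eq:1.2}, tested with $z-\eta\in V_h$, and use \eqref{eq:4.2}:
\[
b(u;z-\eta)-b(u_h;z-\eta)+B(z,z-\eta)=\langle\lambda-P_h\lambda,\gamma(z-\eta)\rangle_\Gamma .
\]
By \eqref{eq:4.1},
\begin{align*}
b(u;z)-b(u_h;z)+\alpha\|z\|_*^2\le{}&b(u;\eta)-b(u_h;\eta)+C\|z\|_*\|\eta\|_*\\
&+C\|\lambda-\mu_h\|_{-1/2,\Gamma}\big(\|z\|_*+\|\eta\|_*\big).
\end{align*}
Young's inequality finishes the proof. \qed

\subsection{Stability of the IPDG coupling}

Discontinuous functions have no trace in $H^{1/2}(\Gamma)$, so we apply \eqref{eq:B} to a conforming companion. We need two published estimates. Their constants depend only on $\Omega$, $k$ and the shape regularity.

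The nodal averaging operator $E:V_h\to V_h\cap H^1(\Omega)$ of \cite{KP} satisfies
\[
\|\nabla(v-Ev)\|_K^2+h_K^{-1}\|v-Ev\|_{\partial K}^2\le C\sum_{e\in\mathcal E_h^\circ,\ \overline e\cap\overline K\ne\emptyset}h_e^{-1}\|\jump v\|_e^2 .
\]
We sum over the elements that meet $L$, which include all those touching $\Gamma$. By \eqref{eq:2.8},
\begin{equation}\label{eq:4.3}
\|\nabla_h(v-Ev)\|_L+\|h^{-1/2}(v-Ev)\|_\Gamma\le C|v|_h\qquad\forall v\in V_h .
\end{equation}
The local inverse estimates of \cite[Corollary 3.2 and its proof]{AFF17} state that
\begin{equation}\label{eq:4.4}
\|h^{1/2}\mu_h\|_\Gamma+\|h^{1/2}\cK^t\mu_h\|_\Gamma\le C\|\mu_h\|_{-1/2,\Gamma}\qquad\forall\mu_h\in\Lambda_h ,
\end{equation}
where $\cK^t$ is the adjoint of $\cK$. Taking $\mu_h=\cN_h\psi$ in \eqref{eq:2.6} and using \eqref{eq:4.4}, we find
\begin{equation}\label{eq:4.5}
\|\cN_h\psi\|_{-1/2,\Gamma}\le C\|h^{-1/2}\psi\|_\Gamma\qquad\forall\psi\in L^2(\Gamma).
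\end{equation}
From now on we omit trace symbols. We equip $V_h$ with the norm
\[
\triple v^2:=\|A^{1/2}\nabla_hv\|_\Omega^2+|v|_h^2+\|Ev\|_{1/2,\Gamma}^2 .
\]
Splitting $v=Ev+(v-Ev)$, we obtain for $v\in V_h$ and $\mu\in L^2(\Gamma)$
\begin{equation}\label{eq:4.6}
\begin{aligned}
\|v\|_\Gamma+\|\cN_hv\|_{-1/2,\Gamma}&\le C\triple v,\\
|\langle\mu,v\rangle_\Gamma|&\le C\big(\|\mu\|_{-1/2,\Gamma}+\|h^{1/2}\mu\|_\Gamma\big)\triple v .
\end{aligned}
\end{equation}
Finally, \eqref{eq:2.8} implies $|A\nabla w\cdot n|\le a_e^{1/2}|A^{1/2}\nabla w|$ on both sides of $e$. Hence, for $w$ elementwise in $H^2$,
\begin{equation}\label{eq:4.7}
\sum_{e\in\mathcal E_h^\circ}|(\ave{A\nabla w\cdot n},\jump v)_e|\le|w|_\partial\,|v|_h .
\end{equation}

\begin{proposition}[Coercivity]\label{prop:dg}
Under the hypotheses of Theorem \ref{th:dg}, there are $\sigma_0$ and $\alpha_1>0$, with the dependences stated there, such that for $\sigma\ge\sigma_0$,
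\[
a_{\rm DG}(v,v)+\langle\cN_hv,v\rangle_\Gamma\ge\alpha_1\triple v^2\qquad\forall v\in V_h .
\]
\end{proposition}

\begin{proof}
Write $G:=\|A^{1/2}\nabla_hv\|_\Omega$, $J:=|v|_h$ and $T:=\|Ev\|_{1/2,\Gamma}$. The field $A^{1/2}\nabla v$ is polynomial on each element. The discrete trace inequality gives $|v|_\partial\le CG$, with $C$ independent of $A$. By \eqref{eq:4.7},
\[
a_{\rm DG}(v,v)\ge G^2-CGJ+\sigma J^2 .
\]
Expand $\langle\cN_hv,v\rangle_\Gamma$ using $v=Ev+(v-Ev)$. By \eqref{eq:4.3}--\eqref{eq:4.5}, the three terms that contain $v-Ev$ are bounded by $C(TJ+J^2)$. For the remaining term we use \eqref{eq:B} and the bound $\|\nabla Ev\|_L\le a_0^{-1/2}G+CJ$, which follows from \eqref{eq:4.3}. This gives
\[
\langle\cN_hv,v\rangle_\Gamma\ge cT^2-\vartheta\big(a_0^{-1/2}G+CJ\big)^2-C(TJ+J^2).
\]
Adding the two estimates,
\[
a_{\rm DG}(v,v)+\langle\cN_hv,v\rangle_\Gamma\ge(1-\vartheta/a_0)G^2+cT^2+(\sigma-C)J^2-C(G+T)J .
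\]
Since $\vartheta<a_0$, Young's inequality absorbs the last term when $\sigma$ is large enough.
\end{proof}

\subsection{Proof of Theorem \ref{th:dg}}

After eliminating $\lambda_h$ by \eqref{eq:2.7}, unique solvability follows from Proposition \ref{prop:dg}.

If $u$ is elementwise in $H^2$, then $\lambda=A\nabla u\cdot\nu-g_1\in L^2(\Gamma)$, and neither $u$ nor $A\nabla u\cdot n$ jumps across interior faces. Integrating by parts on each element shows that the scheme is consistent:
\[
a_{\rm DG}(u-u_h,w)-\langle\lambda-\lambda_h,w\rangle_\Gamma=0\qquad\forall w\in V_h .
\]
Let $\eta:=u-v_h$ and $w:=v_h-u_h$. Identity \eqref{eq:4.2} still holds, with $z=\eta+w$. Therefore
\[
a_{\rm DG}(w,w)+\langle\cN_hw,w\rangle_\Gamma=-a_{\rm DG}(\eta,w)-\langle\cN_h\eta,w\rangle_\Gamma+\langle\lambda-P_h\lambda,w\rangle_\Gamma .
\]
We bound the three terms on the right. Since $\eta$ has no jumps, \eqref{eq:4.7} gives
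\[
|a_{\rm DG}(\eta,w)|\le(\|\eta\|_A+|\eta|_\partial)\triple w .
\]
Since $\cN_h\eta\in\Lambda_h$, \eqref{eq:4.6} and \eqref{eq:4.4} give
\[
|\langle\cN_h\eta,w\rangle_\Gamma|\le C\|\eta\|_{1/2,\Gamma}\triple w .
\]
For the third term write $\lambda-P_h\lambda=(\lambda-\mu_h)-P_h(\lambda-\mu_h)$. Apply \eqref{eq:4.6} to both parts and \eqref{eq:4.4} to the second one. The result is
\[
|\langle\lambda-P_h\lambda,w\rangle_\Gamma|\le C\big(\|\lambda-\mu_h\|_{-1/2,\Gamma}+\|h^{1/2}(\lambda-\mu_h)\|_\Gamma\big)\triple w .
\]
By Proposition \ref{prop:dg}, $\triple w$ is bounded by the right-hand side of the estimate in the theorem. The bounds for $u-u_h=\eta+w$ follow from the triangle inequality, \eqref{eq:4.6} and $|u_h|_h=|w|_h$. The bound for $\lambda-\lambda_h$ follows from \eqref{eq:4.2} and \eqref{eq:4.6}. \qed

\end{document}
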